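\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\IF}{\mathbb F}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathsf P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Uniqueness and classification of coregular superconnected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A {\em superskeleton} in a space $X$ is a sequence of nonempty closed sets $X=X_0\supseteq X_1\supseteq\cdots$ with empty intersection and regular complements, such that every nonempty open subset of every $X_n$ has some $X_m$ in its closure. Banakh and Stelmakh proved that the rational projective space $\mathbb Q\mathsf P^\infty$ is the only countable second-countable space with a superskeleton.

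We extend this theorem to $\sigma$-compact and to locally Polish spaces of local dimension zero, and thus characterize two $p$-adic projective spaces. The extension is sharp: a homogeneous zero-dimensional Borel space $E$, prescribed as the type of all layers $X_n\setminus X_{n+1}$ of a canonical superskeleton, determines $X$ if and only if $E$ is $\mathbb Q$, $\mathbb Q\times 2^\omega$ or $\omega^\omega$. Dropping the superskeleton instead of countability, we classify all non-regular coregular countable second-countable spaces by their germs at infinity. Finally, we disprove the conjecture of Banakh and Stelmakh on the projective space of the half-line.
\end{abstract}
\maketitle

\section{Introduction}

A Hausdorff space $X$ is {\em superconnected} if every set of the form $\overline U_{\!1}\cap\dots\cap\overline U_{\!n}$, with $U_i$ nonempty and open, is nonempty. It is {\em coregular} if every such set has regular complement. Spaces with both properties arise in projective geometry. For a topological field $\IF$, let $\IF\PP^\w$ be the quotient of $\IF^\w\setminus\{0\}$ by the action of the multiplicative group of $\IF$, where $\IF^\w$ has the product topology. Let $\IF\PP^\infty\subseteq\IF\PP^\w$ be the projective space of the subspace $\IF^{<\w}$ of finitely supported sequences. Banakh and Stelmakh \cite{BS} studied these spaces by means of the following notion.

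\begin{definition}
A decreasing sequence $(X_n)_{n\in\w}$ of closed subsets of a space $X$ is {\em vanishing} if $X_0=X$ and $\bigcap_nX_n=\emptyset$. It is a {\em superskeleton} if, in addition, for every $n\in\w$
\begin{itemize}
\item the set $X_n$ is nonempty and $X\setminus X_n$ is regular;
\item each nonempty open subset of $X_n$ has some $X_m$ in its closure.
\end{itemize}
A superskeleton is {\em canonical} if each $X_{n+1}$ is nowhere dense in $X_n$.
\end{definition}

Given a vanishing sequence, we write $X_{\le n}=X\setminus X_{n+1}$ and call $X_{[n]}=X_n\setminus X_{n+1}$ the $n$th {\em layer}. Its points have {\em level} $n$. We say that a set $A$ {\em reaches} a set $B$ if $B\subseteq\overline A$. Zero-dimensional spaces and Borel spaces are understood to be separable and metrizable.

\begin{remark}\label{r}
Let $(X_n)$ be a superskeleton in a second-countable space $X$.

(i) The open sets $X_{\le n}$ are separable metrizable and increase to $X$. So $X$ is Hausdorff and its compact subsets are metrizable. If all layers are zero-dimensional (Polish), then so is $X_{\le n}$, being a finite union of locally closed subspaces of this kind.

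(ii) Each $X_n$ is infinite. Two disjoint nonempty open subsets of $X_n$ reach a common $X_m$, which is therefore nowhere dense in $X_n$. Hence some subsequence of $(X_n)$ is a canonical superskeleton \cite[Lemma 6]{BS}. Moreover, $X_n$ is not regular, so no nonempty open subset of $X$ has regular closure.

(iii) If $(X_n)$ is canonical, then $X_{[n]}$ is open and dense in $X_n$. Each nonempty open subset of a layer reaches all $X_m$ with $m$ large, so compact subsets of a layer are nowhere dense in it.
\end{remark}

The main theorem of \cite{BS} says that a countable second-countable space with a superskeleton is homeomorphic to $\IQ\PP^\infty$. This is a non-regular counterpart of Sierpi\'nski's characterization of $\IQ$ \cite{Si}. The latter has two classical companions, due to Alexandroff and Urysohn \cite{AU}. A nonempty zero-dimensional nowhere locally compact space is homeomorphic to $\w^\w$ if it is Polish, and to $\IQ\times2^\w$ if it is $\sigma$-compact and {\em nowhere countable} (that is, has no nonempty countable open subset). Our principal result supplies the counterparts of both.

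\begin{theorem}\label{t:key}
Let $X,Y$ be second-countable spaces with canonical superskeleta $(X_n)$, $(Y_n)$. Assume that the layers of $X$ and $Y$ are zero-dimensional, and that they are
\begin{itemize}
\item[(a)] all countable, or
\item[(b)] all $\sigma$-compact and nowhere countable, or
\item[(c)] all Polish.
\end{itemize}
Then there is a homeomorphism $h:X\to Y$ with $h(X_n)=Y_n$ for all $n\in\w$.
\end{theorem}

Case (a) is \cite[Corollary 2]{BS}, and we obtain a short proof of it along the way. Cases (b) and (c) characterize the projective spaces over the field $\IQ_p$ of $p$-adic numbers.

\begin{corollary}\label{c:char}
Let $X$ be a second-countable locally zero-dimensional space.
\begin{enumerate}
\item $X$ is homeomorphic to $\IQ_p\PP^\w$ if and only if it is locally Polish and has a superskeleton.
\item $X$ is homeomorphic to $\IQ_p\PP^\infty$ if and only if it is $\sigma$-compact and has a superskeleton consisting of nowhere countable spaces.
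\end{enumerate}
\end{corollary}

There are uncountably many homogeneous zero-dimensional Borel spaces; they were classified by van Engelen \cite{vE}. The locally compact ones cannot be layers, by Remark~\ref{r}(iii). Among the others, Theorem~\ref{t:key} already contains every case of uniqueness.

\begin{theorem}\label{t:tri}
Let $E$ be a homogeneous zero-dimensional Borel space which is not locally compact. There exists a second-countable space with a canonical superskeleton whose layers are all homeomorphic to $E$. This space is unique up to homeomorphism if and only if $E$ is homeomorphic to $\IQ$, $\IQ\times2^\w$ or $\w^\w$.
\end{theorem}

Next we keep countability and give up the superskeleton. Let $X$ be a second-countable coregular space which is not regular. Then $X$ is superconnected and has no isolated points. Let $\F_X$ be the family of closed sets that contain a finite intersection of closures of nonempty open sets (compare the superconnecting filter of \cite{BST}). This filter of closed sets has a countable base and empty intersection. Its members have regular complements, and some of them are nowhere dense. For $F\in\F_X$ put $\F_X|F=\{H\in\F_X:H\subseteq F\}$. It turns out that a countable $X$ is determined by its germ along $\F_X$, and that every conceivable germ occurs.

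\begin{theorem}\label{t:class}
Let $\mathfrak C$ be the class of non-regular coregular countable second-countable spaces.
\begin{enumerate}
\item Spaces $X,Y\in\mathfrak C$ are homeomorphic if and only if for some $F\in\F_X$ and $F'\in\F_Y$ there is a homeomorphism $f:F\to F'$ carrying $\F_X|F$ onto $\F_Y|F'$.
\item Let $Z$ be a countable second-countable space with a vanishing sequence $(Z_n)$ of nonempty sets whose complements are regular. Then $Z$ is a closed subspace of some $X\in\mathfrak C$ such that $(Z_n)$ is a base of $\F_X$.
\end{enumerate}
\end{theorem}

We deduce that $\mathfrak C$ contains continuum many topological types, all of them homogeneous.

Banakh and Stelmakh also proposed an infinite-dimensional version of their theorem. Let $\overline\IR_+\PP^\infty$ be the quotient of $[0,\infty)^{<\w}\setminus\{0\}$ by the multiplicative group $\IR_+$ of positive reals. Recall that a closed set $A\subseteq X$ is a {\em $Z$-set} if the maps of the Hilbert cube into $X\setminus A$ are dense among its maps into $X$, in the compact-open topology. Conjecture~1 of \cite{BS} asserts that the properties listed in the next theorem characterize $\overline\IR_+\PP^\infty$. It is false.

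\begin{theorem}\label{t:ex}
There is a Hausdorff space $X$, not homeomorphic to $\overline\IR_+\PP^\infty$, with a superskeleton $(X_n)$ such that for all $n<m$ the set $X_m$ is a $Z$-set in $X_n$ and $X_n\setminus X_m$ is homeomorphic to $\IR^{<\w}$.
\end{theorem}

Theorem~\ref{t:key} has the longest proof, which is deferred to Section~\ref{s:main}. We first derive Corollary~\ref{c:char} and Theorem~\ref{t:tri} from it, and prove Theorem~\ref{t:ex}. Theorem~\ref{t:class} is proved in Section~\ref{s:class}.

Building homeomorphisms from matched clopen partitions goes back to Knaster and Reichbach \cite{KR}, and was applied to connected countable spaces in \cite{BBHS}. From \cite{BS} we take the idea of using small open sets whose boundary is exactly a member of the skeleton. The new difficulty in case (c) is that each step can commit only finitely many such sets, while uncountably many points must eventually be covered.

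We use two standard properties of a zero-dimensional space \cite{Eng}. Every finite open cover can be shrunk to a partition into clopen (possibly empty) sets. Every open set is the union of a disjoint sequence of clopen sets.

\section{Subspaces of the $p$-adic projective space}

Fix a prime $p$ and put $\Pi=\IQ_p\PP^\w$ and $\Pi_n=\{[x]\in\Pi:x_i=0\text{ for }i<n\}$. The quotient map onto $\Pi$ is open. So $\Pi$ is second-countable, and the charts $\{x_i\ne0\}$ and the layers $\Pi_{[n]}$ are homeomorphic to $\IQ_p^\w$, and hence to $\w^\w$.

\begin{proposition}\label{p:pi}
If a subspace $X\subseteq\Pi$ meets each layer $\Pi_{[n]}$ in a dense subset of that layer, then $(X\cap\Pi_n)_{n\in\w}$ is a canonical superskeleton in $X$.
\end{proposition}

\begin{proof}
Each $\Pi_{[n]}$ is dense in $\Pi_n$, so $X\cap\Pi_{[n]}$ is dense in $\Pi_n$ and it suffices to treat $X=\Pi$. Partition $\Pi\setminus\Pi_n$ according to the first index $i<n$ at which $|x_i|$ is maximal. The pieces are open subsets of charts, so $\Pi\setminus\Pi_n$ is regular.

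Let $U$ be open in $\Pi_n$ and $[x]\in U$. For some $m$ the vector $(x_0,\dots,x_{m-1})$ is nonzero and $U$ contains the class of every sequence beginning with it. For $[z]\in\Pi_m$, the points $[\e x_0:\dots:\e x_{m-1}:z_m:z_{m+1}:\cdots]$ with $\e\neq0$ lie in $U$ and tend to $[z]$ as $\e\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char}]
By Proposition~\ref{p:pi}, the spaces $\Pi$ and $\IQ_p\PP^\infty$ have the stated properties. Conversely, pass to a canonical superskeleton of $X$ by Remark~\ref{r}(ii). Its layers are metrizable, separable and locally zero-dimensional, hence zero-dimensional. They are Polish in (1), and $\sigma$-compact and nowhere countable in (2). Apply Theorem~\ref{t:key}.
\end{proof}

\begin{proposition}\label{p:emb}
Let $(Z_n)$ be a vanishing sequence in a space $Z$ such that all $Z_{\le n}$ are zero-dimensional. There is an embedding $e:Z\to\Pi$ with $e^{-1}(\Pi_n)=Z_n$ for all $n$.
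\end{proposition}

\begin{proof}
For $k\ge1$ partition $Z_{\le k-1}$ into a sequence of clopen subsets of $Z_{\le k}$, and embed the $i$th of them into $\{t\in\IZ_p:|t|=p^{-i}\}$. Sending $Z_{[k]}$ to $0$, we get a continuous map $\varphi_k:Z_{\le k}\to\IZ_p$ which embeds $Z_{\le k-1}$ into $\IZ_p\setminus\{0\}$. For $z\in Z_{[n]}$ let $e(z)=[x]$, where $x_i=0$ for $i<n$, $x_n=1$, and $x_k=x_{k-1}/\varphi_k(z)$ for $k>n$.

Fix $n$ and normalize $e(z)$ by $x_n=1$ for all $z\in Z_{\le n}$. Then the $x_k$ with $k>n$ are continuous in $z$, and $|x_i|\le|\varphi_n(z)|$ for $i<n$. So $e$ is continuous at the points of $Z_{[n]}$. Since $\varphi_{n+1}=x_n/x_{n+1}$, the map $e$ is an embedding on each of the open sets $Z_{\le n}=e^{-1}(\Pi_{\le n})$, and hence on $Z$.
\end{proof}

By adding a countable dense subset of each layer to $e(Z)$ and applying Theorem~\ref{t:key}(a), we complete the universality theorem \cite[Theorem 5]{BS} to a criterion.

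\begin{corollary}
A countable second-countable space embeds into $\IQ\PP^\infty$ if and only if it is the union of an increasing sequence of open subspaces that are regular.
\end{corollary}

\begin{lemma}\label{l:baire}
Let $G\subseteq B\subseteq\overline G\subseteq\Pi$, where the space $G$ has a superskeleton and $B$ is a Baire space. Then $B$ is not covered by countably many compact subsets of $\Pi$.
\end{lemma}

\begin{proof}
Otherwise a nonempty open subset of $B$ lies in a compact set. Its intersection with $G$ is a nonempty open subset of $G$ with metrizable closure, contrary to Remark~\ref{r}(ii).
\end{proof}

We need two classical results. By Hurewicz's theorem \cite[21.18]{Ke}, if a Borel subset $A$ of a Polish space is not $F_\sigma$, then there is a Cantor set $C$ such that $C\setminus A$ is countable and dense in $C$. By Pollard's theorem \cite{Po}, a homeomorphism between closed nowhere dense subsets of $\w^\w$ extends to a homeomorphism of $\w^\w$.

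\begin{proof}[Proof of Theorem~\ref{t:tri}]
By homogeneity, $E$ is nowhere locally compact. So we may regard $E$ as a dense subset of a Cantor set $\Delta$, with $\Delta\setminus E$ dense. If $K\subseteq\Delta\setminus E$ is countable and dense in $\Delta$, then $\Delta\setminus K\cong\w^\w$. Choose homeomorphisms $\psi_n:\Delta\setminus K\to\Pi_{[n]}$. By Proposition~\ref{p:pi}, the space $\bigcup_n\psi_n(E)$ has a canonical superskeleton with layers homeomorphic to $E$. This proves existence. For the three listed spaces, uniqueness follows from Theorem~\ref{t:key}.

Let $E$ be none of the three. By homogeneity and the classical characterizations, $E$ is neither $\sigma$-compact nor Polish. Being homogeneous, $E$ is meager or Baire; in the latter case it is comeager in $\Delta$, as it is Borel. We construct two spaces $X,Y$ of the form $\bigcup_n\psi_n(E)$.

\smallskip
{\em The space $X$.} If $E$ is meager, apply Hurewicz's theorem to $E$; if it is comeager, apply it to $\Delta\setminus E$. We get a Cantor set $C\subseteq\Delta$ such that $C\setminus E$, respectively $C\cap E$, is countable and dense in $C$. In both cases $C$ is nowhere dense in $\Delta$, for reasons of category. Choose $K$ so that $K\cap C$ is dense in $C$, and so that $K\supseteq C\setminus E$ in the meager case. Then $C\setminus K$ is a closed nowhere dense copy of $\w^\w$ in $\Delta\setminus K$.

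The closed set $\Lambda=\{[x]\in\Pi:x_i=0\text{ for odd }i\}$ is a copy of $\Pi$. It misses the odd layers and meets each even layer in a closed nowhere dense copy of $\w^\w$. By Pollard's theorem we can arrange that $\psi_n(C\setminus K)=\Lambda\cap\Pi_{[n]}$ for even $n$. Let $X=\bigcup_n\psi_n(E)$. In the meager case $X$ contains $\Lambda$. In the comeager case $X\cap\Lambda$ is a countable closed subspace of $X$, and it has a superskeleton by Proposition~\ref{p:pi}.

\smallskip
{\em The space $Y$, meager case.} Cover $E$ by nowhere dense compact sets $F_i\subseteq\Delta$, $i\in\w$, and choose $K$ disjoint from all of them. The resulting space $Y$ is covered by the compact sets $\psi_n(F_i)$. As $\Pi$ is a Baire space, Lemma~\ref{l:baire} with $B=G$ shows that $Y$ contains no copy of $\Pi$. So $Y\not\cong X$.

\smallskip
{\em The space $Y$, comeager case.} Cover $\Delta\setminus E$ by nowhere dense compact sets $F_i$. Let $K=\{k_j:j\in\w\}$, where $k_j$ lies in the $j$th set of a base of $\Delta$ and outside $E\cup F_0\cup\dots\cup F_j$. Each $F_i\cap K$ is finite, so $F_i\setminus K$ is $\sigma$-compact. Hence $\Pi\setminus Y$ is covered by countably many compact subsets of $\Pi$. If $G$ is a countable closed subset of $Y$, then its closure $B$ in $\Pi$ lies in $G\cup(\Pi\setminus Y)$, so it is also covered in this way. Moreover, $B$ is locally Polish, hence Baire. By Lemma~\ref{l:baire}, $G$ has no superskeleton. So again $Y\not\cong X$.
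\end{proof}

\section{A counterexample over the half-line}

In this section we prove Theorem~\ref{t:ex}. The obstruction is the following.

\begin{lemma}\label{l:conn}
The space $\overline\IR_+\PP^\infty$ has a base in which the intersection of any two members is connected or empty.
\end{lemma}

\begin{proof}
The quotient map $q$ is open, so the images of convex open subsets of $[0,\infty)^{<\w}\setminus\{0\}$ form a base. For two such sets we have $q(O)\cap q(O')=q(\IR_+O\cap\IR_+O')$, and $\IR_+O\cap\IR_+O'$ is convex.
\end{proof}

Let $J=(-3,3)$, $\Theta=J\times(0,1]$ and $o=(0,1)\in\Theta$. Points of $\Theta$ are written as $\tau=(u,t)$. Fix an isotopy $(\gamma_\lambda)_{\lambda\in[0,1]}$ of $J^2$ with $\gamma_0=\mathrm{id}$ and $\gamma_1(0,2)=(2,0)$, which fixes $(0,0)$ and every point of $[-1,1]\times\{1\}$. It is obtained by pushing $(0,2)$ along the broken line through $(2,2)$.

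We define spaces $K_0=\{\infty_0\}$ and $K_k=(K_{k-1}\times\Theta)\cup\{\infty_k\}$ by induction. Thus $K_k$ consists of the sequences $(\infty_n,\tau_{n+1},\dots,\tau_k)$ with $n\le k$, and we call $n$ the level of such a sequence. The product $K_{k-1}\times\Theta$ is an open subspace of $K_k$. The basic neighborhoods of $\infty_k$ are the sets $\{\infty_k\}\cup\{\rho_k<\e\}$, where
$$\rho_k=\rho\circ g_k,\qquad \rho(c,u,t)=|u|+t,$$
and $g_k$ is the following self-map of $K_{k-1}\times\Theta$. The map $g_1$ is the identity. For $k\ge2$, the map $g_k$ fixes the points of positive level, and in a point of level $0$ it replaces the pair of coordinates $(u_1,u_k)$ by
$$\gamma_\lambda(u_1,u_k),\qquad\text{where }\lambda=\max\{0,\,2t_1\cdots t_{k-1}-1\}.$$
The set of points of level $0$ with $t_1\cdots t_{k-1}\ge\frac12$ is closed in $K_{k-1}$, because $t_n<\frac12$ near any point of level $n\ge1$. So $g_k$ is a homeomorphism. It preserves levels and all coordinates $t_i$.

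\begin{claim}\label{cl:conv}
$K_k$ can be identified with a bounded convex subset of $\IR^{2k}$ in such a way that the level of an interior point of a segment is the minimum of the levels of its ends.
\end{claim}

\begin{proof}
Assume this for $K_{k-1}$. Send $\infty_k$ to $0$, and send $g_k^{-1}(c,u,t)$ to $(tc,u,t)$. Since $K_{k-1}$ is bounded, this is a homeomorphism of $K_k$ onto
$$\{0\}\cup\{(tc,u,t):c\in K_{k-1},\ (u,t)\in\Theta\}.$$
An interior point of the segment joining $(tc,u,t)$ to $(t'c',u',t')$ has the form $(t''c'',u'',t'')$, where $c''$ is a convex combination of $c,c'$ with positive weights. On a segment ending at $0$ the point $c$ is constant. The claim follows.
\end{proof}

Let $X$ be the set of all sequences $(\infty_n,\tau_{n+1},\tau_{n+2},\dots)$ with $n\in\w$ and $\tau_i=o$ for almost all $i$. Let $X_n$ be the set of points of level at least $n$. Give $X_{\le k}=K_k\times\Theta^{<\w}$ the product topology, where $\Theta^{<\w}\subseteq\Theta^\w$ consists of the sequences that are eventually equal to $o$. Each $X_{\le k}$ is an open subspace of $X_{\le k+1}$. We topologize $X$ so that all of them are open subspaces. Then $X$ is Hausdorff and $(X_n)$ is a vanishing sequence with metrizable complements.

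\begin{claim}
$(X_n)$ is a superskeleton. For $n<m$, the set $X_m$ is a $Z$-set in $X_n$ and $X_n\setminus X_m\cong\IR^{<\w}$.
\end{claim}

\begin{proof}
A nonempty open subset $U$ of $X_n$ contains $\{c\}\times\Theta^{<\w}$ for some $l\ge1$ and $c\in K_l$. Let $z=(\infty_k,w)$, where $k\ge l+2$ and $w\in\Theta^{<\w}$. Consider the points $(c,(0,\frac12),o,\dots,o,(0,t),w)\in U$, with $(0,t)$ in the $k$th place. The map $g_k$ fixes their initial segments, so $\rho_k=t$ on them and they tend to $z$ as $t\to0$. Thus $U$ reaches $X_{l+2}$.

A map $f$ of the Hilbert cube into $X_n$ has image in some $X_n\cap X_{\le k}$, which is convex by Claim~\ref{cl:conv}. If $a$ has level $n$, then the maps $(1-\e)f+\e a$ take values of level $n$ and tend to $f$ as $\e\to0$. So $X_m$ is a $Z$-set in $X_n$.

Finally, $J^{<\w}\cong\IR^{<\w}$, so Claim~\ref{cl:conv} gives $X_n\setminus X_m\cong N\times\IR^{<\w}$, where $N$ is a nonempty convex subset of $\IR^\w$ and a countable union of finite-dimensional compacta. By Dugundji's theorem, $N$ is an absolute retract. Toru\'nczyk \cite{To} proved that $N\times\IR^{<\w}\cong\IR^{<\w}$ for every absolute retract $N$ that is a countable union of finite-dimensional compacta.
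\end{proof}

\begin{claim}
$X$ has no base as in Lemma~\ref{l:conn}.
\end{claim}

\begin{proof}
Let $V$ be any open set with $(\infty_0,o,o,\dots)\in V\subseteq\{x\in X_{[0]}:|u_1|<1\}$. Choose $k\ge2$ such that $V$ contains all points of level $0$ with $\tau_1=\dots=\tau_{k-1}=o$. Let $W$ be any open neighborhood of $z=(\infty_k,o,o,\dots)$ contained in $(\{\infty_k\}\cup\{\rho_k<1\})\times\Theta^{<\w}$. It suffices to show that $V\cap W$ is disconnected.

Consider the two points of level $0$ with $\tau_k=(0,t)$ and $\tau_k=(2,t)$, respectively, and all other $\tau_i$ equal to $o$. For them $\lambda=1$, so $\rho_k=t$ at both. For small $t$ they lie in $V\cap W$. On the other hand, a point of $V$ with $u_k=1$ is not moved by $g_k$, so it has $\rho_k>1$ and lies outside $W$. The continuous function $u_k$ thus takes the values $0$ and $2$ on $V\cap W$, but omits the value $1$.
\end{proof}

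This proves Theorem~\ref{t:ex}. We have not obtained a corrected characterization of $\overline\IR_+\PP^\infty$. The example suggests a candidate.

\begin{problem}
Let $X$ have a superskeleton with the properties listed in Theorem~\ref{t:ex}. Suppose that $X$ has a base, closed under finite intersections, whose members meet each $X_n$ in a contractible or empty set. Is $X$ homeomorphic to $\overline\IR_+\PP^\infty$?
\end{problem}

\section{Some properties of frames}

\begin{lemma}\label{l:thin}
Let $A_1,\dots,A_r$ be subsets of a separable metrizable space $M$, and let $H_i\subseteq\overline A_i\setminus A_i$ be closed in $M$. There are pairwise disjoint sets $D_i\subseteq A_i$ such that $H_i$ is the set of accumulation points of $D_i$ in $M$.
\end{lemma}

\begin{proof}
If $H_i=\emptyset$, put $D_i=\emptyset$. Otherwise let $(z_{i,j})_{j\in\w}$ list a countable dense subset of $H_i$, each point infinitely often. Every neighborhood of $z_{i,j}$ contains infinitely many points of $A_i$. So we can choose pairwise distinct points $a_{i,j}\in A_i$ within distance $2^{-j}$ of $z_{i,j}$. Put $D_i=\{a_{i,j}:j\in\w\}$.
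\end{proof}

For the rest of this section, $X$ is a second-countable space with a canonical superskeleton and zero-dimensional layers. A set reaches $X_{k+1}$ as soon as it reaches $X_{[k+1]}$. So Lemma~\ref{l:thin}, with $M=X_{\le k+1}$, gives the following.

\begin{lemma}\label{l:seed}
If sets $A_1,\dots,A_r\subseteq X_{\le k}$ reach $X_{k+1}$, then there are pairwise disjoint sets $D_i\subseteq A_i$ which reach $X_{k+1}$ and are closed and discrete in $X_{\le k}$.
\end{lemma}

\begin{definition}
Let $T$ be a finite poset with a level function $\ell:T\to\{0,\dots,k\}$. A {\em frame of height $k$} indexed by $T$ is a partition $(C_s)_{s\in T}$ of $X_{\le k}$ into nonempty {\em cells} such that
\begin{itemize}
\item $C_s$ is a clopen subset of the layer $X_{[\ell(s)]}$;
\item $\overline C_{\!s}\cap X_{\le k}=\bigcup_{t\ge s}C_t$;
\item $T$ has a largest element, and its cell is $X_{[k]}$.
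\end{itemize}
Frames in two spaces are {\em matched} if they have the same $T$ and $\ell$.
\end{definition}

The layers $X_{[0]},\dots,X_{[k]}$ form the {\em trivial} frame. In any frame put $U_s=\bigcup_{u\le s}C_u$. This set is open, as its complement in $X_{\le k}$ is a finite union of closures of cells. Also $U_s\subseteq X_{\le\ell(s)}$ and $U_s\cap X_{[\ell(s)]}=C_s$.

\begin{lemma}\label{l:split}
Let $(C_s)_{s\in T}$ be a frame of height $k$, let $k'>k$, and let $(s_\alpha)_{\alpha\in I}$ be a finite family of indices of level less than $k$, where $0\notin I$. Let $(G_\alpha)_{\alpha\in I\cup\{0\}}$ be a clopen partition of $X_{\le k}$ such that, for $\alpha\in I$,
$$G_\alpha\subseteq U_{s_\alpha}\quad\text{and}\quad G_\alpha\cap C_{s_\alpha}\text{ reaches }X_{k+1}.$$
Then the sets $C_{(u,\alpha)}=C_u\cap G_\alpha$, where $\alpha=0$ or $u\le s_\alpha$, and the layers $X_{[n]}$, $k<n\le k'$, form a frame of height $k'$. Its poset and level function depend only on $T,\ell,(s_\alpha)$ and $k'$. Moreover, $U_{(s_\alpha,\alpha)}=G_\alpha$ for $\alpha\in I$.
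\end{lemma}

\begin{proof}
Since $G_\alpha$ is clopen in $X_{\le k}$, the closure of $C_u\cap G_\alpha$ in $X_{\le k}$ is $\bigcup_{v\ge u}C_v\cap G_\alpha$. For $\alpha\in I$ and $u\le s_\alpha$ this closure contains $C_{s_\alpha}\cap G_\alpha$. For $\alpha=0$ it contains $X_{[k]}$. So every $C_{(u,\alpha)}$ reaches $X_{k+1}$, and in particular is nonempty. The remaining intersections $C_u\cap G_\alpha$ are empty. The new order is therefore as follows: $(u,\alpha)\le(v,\beta)$ if and only if $\alpha=\beta$ and $u\le v$, and the new layers form a chain on top.
\end{proof}

With $I=\emptyset$, the lemma {\em raises} a frame to any greater height without changing the old cells.

\section{Proof of the main theorem}\label{s:main}

Fix metrics on all the spaces $X_{\le n}$ and $Y_{\le n}$, complete in case (c). Subsets of a cell $C_s$ or of the set $U_s$ are measured in the metric of $X_{\le\ell(s)}$. Objects in $Y$ carry primes.

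Starting from trivial frames, we construct a sequence of pairs of matched frames, each obtained from the previous pair by Lemma~\ref{l:split}. We shall find a bijection $h:X\to Y$ with $h(C_s)=C'_s$ for all cells of all these frames, and ensure that:
\begin{itemize}
\item[$(\dagger)$] for each $x\in X$ and $\e>0$, some frame has a cell $C_s\ni x$ such that $U_s$ and $U'_s$ have diameter less than $\e$.
\end{itemize}
This suffices. Indeed, $h(U_s)=U_s'$, and by $(\dagger)$ these sets provide neighborhood bases at $x$ and $h(x)$. So $h$ is a homeomorphism, and it preserves levels.

\subsection*{Cases (a) and (b)}
Write $X$ and $Y$ as countable unions of compact subsets of layers, taken to be singletons in case (a). Along with the frames we maintain a homeomorphism $f:A\to A'$ with $f(A\cap C_s)=A'\cap C_s'$ for all $s$. Here $A$ and $A'$ are finite unions of compact subsets of cells, finite in case (a) and initially empty. At stage $j$ we perform two operations.

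\smallskip
{\em Extension.} Let $K\subseteq X_{[n]}$ be the $j$th compact set. Raise the frames above $n$. For each cell $C_s$ of level $n$ we extend $f$ to an embedding of $(A\cup K)\cap C_s$ into $C_s'$. In case (a) this is possible because $C'_s$ is infinite.

In case (b), every nonempty open subset of $C_s'$ contains a Cantor set, and compact sets are nowhere dense in $C'_s$. If $A\cap C_s=\emptyset$, use any embedding. Otherwise partition $(K\setminus A)\cap C_s$ into compact relatively open sets $N_i$, finitely many or with diameters tending to zero. Let $a_i$ be a point of $A\cap C_s$ nearest to $N_i$. Embed the $N_i$ successively into pairwise disjoint Cantor sets in $C'_s\setminus A'$, the $i$th lying within $2^{-i}$ of $f(a_i)$. The extended map is a continuous injection on a compact space, hence an embedding.

In the same way, extend $f^{-1}$ over the $j$th compact subset of $Y$.

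\smallskip
{\em Shrinking.} Partition $A$ into finitely many nonempty compact sets $A_\alpha\subseteq C_{s_\alpha}$ such that $A_\alpha$ and $f(A_\alpha)$ have diameter less than $2^{-j}$. Choose pairwise disjoint open sets $W_\alpha$ of diameter less than $2^{-j}$ with $A_\alpha\subseteq W_\alpha\subseteq U_{s_\alpha}$. Choose $W'_\alpha\supseteq f(A_\alpha)$ likewise. Raise the frames to a height $k>\max_\alpha\ell(s_\alpha)$ so large that all $W_\alpha\cap C_{s_\alpha}$ reach $X_{k+1}$ and all $W'_\alpha\cap C'_{s_\alpha}$ reach $Y_{k+1}$.

By Lemma~\ref{l:seed}, $W_\alpha\cap C_{s_\alpha}$ contains a closed subset $D_\alpha$ of $X_{\le k}$ that reaches $X_{k+1}$. Choose $G_\alpha$ clopen in $X_{\le k}$ with $A_\alpha\cup D_\alpha\subseteq G_\alpha\subseteq W_\alpha$, and let $G_0$ be the rest of $X_{\le k}$. Do the same in $Y$ and apply Lemma~\ref{l:split}. The new cell with index $(s_\alpha,\alpha)$ meets $A$ in $A_\alpha$, and its partner meets $A'$ in $f(A_\alpha)$. So $f$ respects the new frames.

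\smallskip
The union $h$ of the maps $f$ is a bijection respecting all the frames, and the shrinking operations give $(\dagger)$.

\subsection*{Case (c)}
Let $\bar\w=\w\cup\{\infty\}$ be the convergent sequence. For each $j$ fix a finite partition $\A_j$ of $X_{\le j}$ into nonempty clopen subsets of layers, in such a way that for each $x$ the diameter of the member of $\A_j$ containing $x$ tends to zero. Countable clopen bases of the layers provide such partitions. Fix $\A'_j$ in $Y$ likewise.

At stage $j$ we shall have matched frames of height $k>j$ indexed by $T$, a {\em rank} function $r:T\to\{0,\dots,j\}$, and functions $\mu_n,\mu_n'$ for $n\le j$. They satisfy the following conditions and their analogues in $Y$:
\begin{itemize}
\item[(I1)] $\mu_n:X_{\le k}\to\bar\w$ is continuous and $\mu_n^{-1}(\infty)=X_{n+1}\cap X_{\le k}$;
\item[(I2)] if $A\in\A_j$ meets $C_s$, then $A\cap C_s$ contains a set of diameter less than $2^{-j}$ which reaches $X_{k+1}$.
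\end{itemize}
Functions as in (I1) exist, since $X_{\le n}$ is the union of a disjoint sequence of clopen subsets of $X_{\le k}$. For $j=0$ take trivial frames of sufficiently large height and $r=0$. We describe the passage to stage $j+1$ in $X$. It is carried out symmetrically in $Y$, with the same index set $I$ and the same new height $k'$.

\smallskip
{\em Step 1: the indices.} Let $I_X$ be the set of pairs $(s,A)$ such that $A\in\A_j$ meets $C_s$ and has diameter less than $2^{-r(s)}$. Define $I_Y$ similarly, let $I=I_X\sqcup I_Y$, and let $s_\alpha$ be the first coordinate of $\alpha\in I$. Note that $\ell(s_\alpha)\le j<k$.

By (I2) and Lemma~\ref{l:seed}, there are pairwise disjoint sets $S_\alpha\subseteq C_{s_\alpha}$, $\alpha\in I$, of diameter less than $2^{-j}$, which are closed and discrete in $X_{\le k}$ and reach $X_{k+1}$. We choose $S_\alpha\subseteq A$ when $\alpha=(s,A)\in I_X$. Put
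$$P_\alpha=A\cap C_s\ \text{ for }\alpha=(s,A)\in I_X,\qquad P_\alpha=S_\alpha\ \text{ for }\alpha\in I_Y.$$
In both cases $P_\alpha$ is closed in $X_{\le\ell(s_\alpha)}$ and has diameter less than $2^{-r(s_\alpha)}$. Choose a clopen subset $W_\alpha$ of $X_{\le\ell(s_\alpha)}$, also of diameter less than $2^{-r(s_\alpha)}$, with $P_\alpha\subseteq W_\alpha\subseteq U_{s_\alpha}$.

\smallskip
{\em Step 2: the next height.} It is essential that $k'$ be chosen before the cells are cut. Let $\mathcal Q$ be a finite partition of $X_{\le j+1}$ into nonempty clopen subsets of layers, so fine that each $Q\in\mathcal Q$ is contained in or disjoint from each of the following sets:
\begin{itemize}
\item the cells $C_s$ and the members of $\A_{j+1}$;
\item the sets $W_\alpha$ for $\alpha\in I$, and $P_\alpha$ for $\alpha\in I_X$;
\item the sets $\{x\in X_{[n]}:\mu_n(x)\le j\}$ for $n\le j$.
\end{itemize}
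Layers have no isolated points. So each $Q$ has a nonempty open subset $R_Q$ of diameter less than $2^{-j-1}$ that misses all $S_\alpha$. Choose $k'>k$ such that all $R_Q$ reach $X_{k'+1}$, and the same holds in $Y$. Lemma~\ref{l:seed} gives pairwise disjoint sets
$$D_{Q,\alpha}\subseteq R_Q\qquad(Q\in\mathcal Q,\ \alpha\in I\cup\{0\}),$$
which are closed in $X_{\le k'}$ and reach $X_{k'+1}$.

Partition $X_{\le k}$ into clopen subsets $M_j,M_{j+1},\dots$ of $X_{\le k'}$, with all $D_{Q,\alpha}$ contained in $M_j$. Let $\nu=i$ on $M_i$ and $\nu=\infty$ on $X_{\le k'}\setminus X_{\le k}$. Then $\nu:X_{\le k'}\to\bar\w$ is continuous, $\nu\ge j$, and $\nu=j$ on each $D_{Q,\alpha}$.

\smallskip
{\em Step 3: the cut.} For $n\le j$ put
$$B_n=\{x\in X_{[n]}:\mu_n(x)\le\nu(x)\}\cap\bigcup_{\alpha\in I_X}P_\alpha .$$
The set $\{x\in X_{\le k}:\mu_n(x)\le\nu(x)\}$ is closed in $X_{\le k}$, and it lies in $X_{\le n}$ because $\nu$ is finite on $X_{\le k}$. The set $X_{[n]}\cap\bigcup_{\alpha\in I_X}P_\alpha$ is closed in $X_{\le n}$. Hence $B_n$ is closed in $X_{\le k}$. Consider the open sets
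$$O_0=X_{\le k}\setminus\bigcup_{n\le j}B_n,\qquad O_\alpha=W_\alpha\setminus\bigcup_{n<\ell(s_\alpha)}B_n\quad(\alpha\in I).$$
They cover $X_{\le k}$, since $P_\alpha\subseteq O_\alpha$ for $\alpha\in I$.

\begin{claim}\label{cl:res}
If $Q\in\mathcal Q$ meets $O_\alpha$, where $\alpha\in I\cup\{0\}$, then $D_{Q,\alpha}\subseteq O_\alpha$.
\end{claim}

\begin{proof}
If $\alpha\in I$, then $Q$ meets $W_\alpha$, so $Q\subseteq W_\alpha$. It remains to check that $Q\subseteq B_n$ whenever some $x\in D_{Q,\alpha}$ lies in $B_n$. For such $x$ we have $\mu_n(x)\le\nu(x)=j$ and $x\in P_\beta$ for some $\beta\in I_X$. By the choice of $\mathcal Q$, we get $\mu_n\le j\le\nu$ on all of $Q$, and $Q\subseteq P_\beta$. So $Q\subseteq B_n$.
\end{proof}

Put $S_0=\emptyset$. The sets
$$F_\alpha=S_\alpha\cup\bigcup\{D_{Q,\alpha}:Q\cap O_\alpha\neq\emptyset\},\qquad\alpha\in I\cup\{0\},$$
are pairwise disjoint and closed in $X_{\le k}$, and $F_\alpha\subseteq O_\alpha$ by Claim~\ref{cl:res}. Shrink the open cover $(O_\alpha\setminus\bigcup_{\beta\ne\alpha}F_\beta)_\alpha$ to a clopen partition $(G_\alpha)$ of $X_{\le k}$. Then $F_\alpha\subseteq G_\alpha\subseteq O_\alpha$. For $\alpha\in I$ we have $S_\alpha\subseteq G_\alpha\subseteq U_{s_\alpha}$, so Lemma~\ref{l:split} yields matched frames of height $k'$.

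\smallskip
{\em Step 4: the new data.} Put $r(s_\alpha,\alpha)=r(s_\alpha)+1$ for $\alpha\in I$, put $r(u,\alpha)=r(u)$ for all other pairs, and give the new layers rank $0$. For $n\le j$ replace $\mu_n$ by the function equal to $\max\{\mu_n,\nu\}$ on $X_{\le k}$ and to $\infty$ elsewhere in $X_{\le k'}$. It is continuous because it dominates $\nu$. Choose any $\mu_{j+1}$ satisfying (I1).

To check (I2), let $A\in\A_{j+1}$ meet a new cell $C_u\cap G_\alpha$ at a point of $Q\in\mathcal Q$. Then $Q\subseteq A\cap C_u$ and $Q$ meets $O_\alpha$. So $D_{Q,\alpha}\subseteq A\cap C_u\cap G_\alpha$, as required. This completes the induction.

\begin{claim}\label{cl:rank}
For each point of $X$ or $Y$, the ranks of the cells containing it tend to infinity.
\end{claim}

\begin{proof}
By symmetry, let $x\in X_{[n]}$. The ranks do not decrease; suppose that they are eventually equal to $c$. At each stage $j\ge n$ the finite number $\mu_n(x)$ is replaced by $\max\{\mu_n(x),\nu(x)\}\ge j$. So it strictly increases infinitely often, and thus $\mu_n(x)<\nu(x)$ at infinitely many stages. Choose such a stage $j$ so late that the cell containing $x$ has rank $c$ and the member of $\A_j$ containing $x$ has diameter less than $2^{-c}$.

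Then $x\in B_n$. Hence $x\notin G_0$, so $x\in G_\alpha$ for some $\alpha\in I$. From $x\in U_{s_\alpha}$ we get $\ell(s_\alpha)\ge n$, and from $x\in O_\alpha$ we get $\ell(s_\alpha)\le n$. So $x\in C_{s_\alpha}\cap G_\alpha$, which is a cell of rank $c+1$. This is a contradiction.
\end{proof}

Let $x\in X_{[n]}$, and let $C_{s(j)}$ be the cell containing $x$ at stage $j\ge n$. When the rank rises from $c$ to $c+1$, the sets $U_{s(j+1)}$ and $U'_{s(j+1)}$ equal $G_\alpha\subseteq W_\alpha$ and $G'_\alpha\subseteq W'_\alpha$ for some $\alpha\in I$. So both have diameter less than $2^{-c}$. By Claim~\ref{cl:rank}, this gives $(\dagger)$.

In particular, the cells $C'_{s(j)}$ form a decreasing sequence of nonempty closed subsets of the complete space $Y_{\le n}$, with diameters tending to zero. Let $h(x)$ be their common point. The symmetric construction gives a map $Y\to X$. It is inverse to $h$, since $x$ and $h(x)$ have the same sequence of indices. So $h$ is a bijection respecting all the frames, and Theorem~\ref{t:key} is proved.\qed

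\section{Classification of countable coregular spaces}\label{s:class}

Fix $X\in\mathfrak C$ and a nowhere dense set $Z\in\F_X$, and put $\F=\F_X|Z$. For $C\subseteq X\setminus Z$ define the {\em trace} $\tr C=\overline C\cap Z$. The trace of a nonempty open set belongs to $\F$. For $H\in\F$ the space $X\setminus H$ is countable and metrizable, hence zero-dimensional.

\begin{lemma}\label{l:lift}
Let $C$ be a clopen subset of $X\setminus Z$ with $\tr C=H_0\cup H_1$, where $H_0,H_1\in\F$. Let $A_0,A_1$ be disjoint finite subsets of $C$. Then $C$ has a partition into clopen subsets $C_0,C_1$ of $X\setminus Z$ with $A_i\subseteq C_i$ and $\tr C_i=H_i$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint nonempty open sets $V_0,V_1,V_2\subseteq C\setminus(A_0\cup A_1)$, and put $H=H_0\cap H_1\cap\tr V_2$. For $i=0,1$ choose a nonempty set $R_i\subseteq V_i$ which is clopen in $X\setminus H$. Then $\tr R_i\subseteq H$. The set $C^-=C\setminus(R_0\cup R_1)$ contains $V_2$, so it reaches $H$. Hence $\tr C^-=\tr C$.

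Put $H^*=\tr R_0\cap\tr R_1\in\F$. By Lemma~\ref{l:thin} in $X\setminus H^*$, there are disjoint sets $D_0,D_1\subseteq C^-\setminus(A_0\cup A_1)$ whose sets of accumulation points in $X\setminus H^*$ are $H_0\setminus H^*$ and $H_1\setminus H^*$. In the zero-dimensional space $M=X\setminus(H_0\cap H_1)$, the two sets $(H_i\cup D_i\cup A_i)\cap M$ are closed and disjoint. Choose a clopen partition $M=G_0\cup G_1$ such that $G_i$ contains the $i$th of them, and put $C_i=(C^-\cap G_i)\cup R_i$.

Since $C_i\supseteq D_i\cup R_i$, its trace contains $H_i$. The trace of $C^-\cap G_i$ misses the open set $G_{1-i}\supseteq H_{1-i}\setminus H_i$, so it lies in $H_i$. Also $\tr R_i\subseteq H_i$. Thus $\tr C_i=H_i$.
\end{proof}

\begin{proposition}\label{p:ext}
Let $X,Y\in\mathfrak C$, let $F\in\F_X$ and $F'\in\F_Y$ be nowhere dense, and let $f:F\to F'$ be a homeomorphism carrying $\F_X|F$ onto $\F_Y|F'$. Let $g$ be an injection of a finite subset of $X\setminus F$ into $Y\setminus F'$. Then $f\cup g$ extends to a homeomorphism $X\to Y$.
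\end{proposition}

\begin{proof}
Identify $F$ and $F'$ by means of $f$, and call this set $Z$. We maintain finite partitions $(C_s)$ of $X\setminus Z$ and $(C'_s)$ of $Y\setminus Z$ into nonempty relatively clopen sets with $\tr C_s=\tr C'_s$, together with a finite injection $g$ that sends points of $C_s$ into $C_s'$. We begin with the one-element partitions, whose traces equal $Z$. There are two kinds of tasks.

The first is to add a given point of $X\setminus Z$ to the domain of $g$. This is possible because each $C_s'$ is infinite.

The second is associated with a point $x\in X$ and a basic open set $O\ni x$. Choose $H\in\F$ with $x\notin H$, and a set $G$ clopen in $X\setminus H$ with $x\in G\subseteq O$. Whenever both $C_s\cap G$ and $C_s\setminus G$ are nonempty, split $C_s$ into these two sets. Lemma~\ref{l:lift}, applied in $Y$, splits $C_s'$ into two sets with the same traces, compatibly with $g$.

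Perform all these tasks, and the symmetric ones for $Y$, in one sequence. We obtain a bijection $h:X\to Y$ extending $f\cup g$, with $h(C_s)=C_s'$ at every stage. By the equality of traces, $h(\overline C_{\!s})=\overline{C'_s}$.

Given $x$ and $O$, consider the stage just after their task. Let $N$ be the union of $Z\setminus O$ and the closures of those $C_s$ that miss $G$. Then $x\notin N\supseteq X\setminus O$, and $h(N)$ is closed. So $h(O)$ is a neighborhood of $h(x)$. Thus $h$ is open, and by symmetry so is $h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
(1) Necessity is clear. For sufficiency, shrink $F$ and $F'$ within the filters so that both become nowhere dense, and apply Proposition~\ref{p:ext}.

(2) Apply Proposition~\ref{p:emb} to the sequence $Z,Z_0,Z_1,\dots$. We may then assume that $Z\subseteq\Pi_1$ and $Z\cap\Pi_{n+1}=Z_n$. Let $X$ be the union of $Z$ and a countable dense subset of $\Pi_{[0]}$. As $X$ is dense in $\Pi$, each nonempty open subset of $X$ reaches some $Z_n$. Each $X\setminus Z_n$ is regular, so $X$ is coregular and superconnected, and $X\in\mathfrak C$. The infinite regular space $X\setminus Z_n$ has nonempty open subsets $U,V$ whose relative closures are disjoint. Then $\overline U\cap\overline V\subseteq Z_n$, so $Z_n\in\F_X$. Hence $(Z_n)$ is a base of $\F_X$.
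\end{proof}

For $X=\IQ\PP^\infty$, the first assertion below is \cite[Corollary 4]{BS}.

\begin{corollary}
Any bijection between finite subsets of a space $X\in\mathfrak C$ extends to a homeomorphism of $X$. The class $\mathfrak C$ contains exactly continuum many topological types.
\end{corollary}

\begin{proof}
For the first assertion, choose a nowhere dense $F\in\F_X$ missing both finite sets, and apply Proposition~\ref{p:ext} with $f=\mathrm{id}_F$.

There are at most continuum many countable second-countable spaces, up to homeomorphism. For $i\ge1$, let $R_i$ be obtained by gluing the top point of the ordinal space $\w^i+1$ to a point of $\IQ$. The glued point lies in the perfect kernel, and the scattered part of each of its neighborhoods has Cantor--Bendixson height $i$. For a nonempty set $S$ of positive integers put
$$Z^S_m=\bigoplus_{n\ge m}\bigoplus_{i\in S}R_i,$$
and let $X^S\in\mathfrak C$ be given by Theorem~\ref{t:class}(2). A homeomorphism $X^S\to X^{S'}$ preserves the filters. So it maps $Z_m^S$, for large $m$, onto an open subset of $Z_0^{S'}$. The local invariant just described gives $S\subseteq S'$, and by symmetry $S=S'$.
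\end{proof}

Thus, in the characterization of $\IQ\PP^\infty$, the superskeleton cannot be replaced by coregularity and superconnectedness, even for homogeneous spaces.

\end{document}
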